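# Which regions of spacetime can be fully inverted by electromagnetic gauge transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garat has argued that an electromagnetic gauge transformation can turn the future directed vector of his tetrad into a past directed one inside a null surface. The region is not determined there, the inversion is accompanied by an uncontrolled boost, and the existence of the null surface is left for later work. We address all three points. In a globally hyperbolic spacetime we give a necessary and sufficient condition for an arbitrary open region to be inverted while its exterior is left unchanged. The interior of the wavefront issuing from a compact set can be inverted if and only if the wavefront contains no segment of a principal null curve of the field. On a compact region of any spacetime we find the optimal amplitude of the gauge function and the optimal velocity of the accompanying boost. An Aharonov-Bohm flux can make this velocity strictly positive. Finally, we construct a localized current whose retarded potential inverts any prescribed compact region outside it.

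## I. Introduction

Tetrads built from a non-null electromagnetic field and its potential were introduced by Garat [1], on the basis of the extremal field of Misner and Wheeler [2]. A gauge transformation acts on their first two vectors by a boost, possibly composed with a reflection or with the full inversion, which is minus the identity. The transformations that make these two vectors null are studied in [3].

The full inversion is the subject of [4]. There a gauge function $\Lambda$ is replaced by $n\Lambda$, where $n$ counts the turns of an electron around a solenoid. For large $n$ this is found to give an inversion composed with a boost in some region. We ask instead which prescribed regions can be inverted by some gauge function, and how small the boost can be.

The closest mathematical results concern functions that increase along a field of cones.

* Sullivan [5] and Bernard and Suhr [6] construct such functions on compact sets that contain no complete curve of the cone field. This gives the existence statement in Theorem 3(a).
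* Bernard and Suhr [6] also construct steep functions for hyperbolic cone fields. This gives the case $\Omega=M$ of Theorem 1.
* Temporal functions with prescribed values on spacelike hypersurfaces are constructed in [7–9].

The boundary in our problem is arbitrary, and in the case of most interest it is null. Our proofs borrow the enlargement of cones from [6, 10], de Rham's regularization [11], and the iteration used in classical insertion theorems [12]. The contributions of this paper are the criteria of Theorems 1 and 2, the optimal constants of Theorem 3, and the realization in Theorem 4.

We now recall the tetrad. Let $(M,g)$ be a smooth, oriented and time oriented four-dimensional spacetime of signature $-+++$. Let $A$ be a smooth potential, $f=dA$, and let $\xi$ be the extremal field of $f$. We assume that $f$ is non-null, meaning $Q=\xi_{\mu\nu}\xi^{\mu\nu}<0$. No field equations are imposed. The first two tetrad vectors are

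$$
V_{(1)}^\alpha=\xi^{\alpha\lambda}\xi_{\rho\lambda}A^\rho,\qquad V_{(2)}^\alpha=\sqrt{-Q/2}\;\xi^{\alpha\lambda}A_\lambda .
\tag{1}
$$

They lie in *plane one*, the timelike eigenplane of the stress-energy tensor. The tensor $\xi^{\alpha\lambda}\xi_{\rho\lambda}$ is $Q/2$ times the orthogonal projector onto this plane.

As in [4], we start from a gauge in which $V_{(1)}$ is timelike and future directed, and we assume this throughout $M$. Let $U,V$ be the normalized vectors. Then $A(U)>0$, $A(V)=0$ and

$$
V_{(1)}=(-Q/2)A(U)\,U,\qquad V_{(2)}=(-Q/2)A(U)\,V .
$$

The directions $U\pm V$ are the principal null directions of $f$. They are gauge independent, and we call their integral curves *principal null curves*. Put

$$
E_0=U/A(U),\qquad E_1=V/A(U).
$$

Substituting $A+d\Lambda$ in (1) gives the transformation law of [1],

$$
\tilde V_{(1)}=(1+C)V_{(1)}+DV_{(2)},\qquad \tilde V_{(2)}=DV_{(1)}+(1+C)V_{(2)},
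\tag{2}
$$

with

$$
C=d\Lambda(E_0),\qquad D=-d\Lambda(E_1).
\tag{3}
$$

If $1+C<-|D|$, the normalized pair undergoes the full inversion composed with a boost. We call $|D/(1+C)|$ the *residual velocity*. The inversion is *pure* if $D=0$.

For $0<v\le1$ we say that $\Lambda$ is a *$v$-inversion* at a point if $|D|<-v(1+C)$ there. This is an inversion with residual velocity less than $v$, so a $1$-inversion is simply an inversion. Set $w=1/v$ and $u=-\Lambda$. By (3), the condition at $x$ is equivalent to

$$
du(Y)>1\quad\text{for all } Y\in\Gamma_w(x):=\{E_0+sE_1:\ |s|\le w\}.
\tag{4}
$$

For $w\geq0$, a *$w$-curve* is a Lipschitz curve $\gamma:[0,T]\to M$ with $\dot\gamma\in\Gamma_w$ almost everywhere. We allow $T=0$. Such a curve is tangent to plane one and has speed at most $w$ relative to $U$. For $w>1$ it may be spacelike. Since $A(\dot\gamma)=1$, its *duration* is the phase integral

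$$
T=\int_\gamma A .
$$

## II. New predictions

### Prescribed regions

Let $\Omega\subset M$ be open and let $F=M\setminus\Omega$. We call $\Omega$ *$v$-invertible* if there is a continuous function $\Lambda$ on $M$ that vanishes on $F$, is smooth on $\Omega$, and is a $v$-inversion at every point of $\Omega$. For $v=1$ we say *invertible*.

The potential $A+d\Lambda$ has field $f$ on all of $M$, in the sense of distributions. One cannot ask $\Lambda$ to be $C^1$ across a boundary between $\Omega$ and the interior of $F$, because $C<-1$ on one side and $C=0$ on the other.

We call $M$ *$w$-proper* if, for every compact set $K$, the $w$-curves with both ends in $K$ have bounded duration and stay in a common compact set. A globally hyperbolic spacetime is $1$-proper. Indeed, $J^+(K)\cap J^-(K)$ is compact, and over this set the differential of a temporal function [7] has a positive lower bound on $\Gamma_1$.

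For a $w$-curve $\gamma$, let $\ell(\gamma)$ be the measure of $\{t:\gamma(t)\in\overline\Omega\}$. This is the phase collected in $\overline\Omega$. Define

$$
G^+(x)=\sup_{\gamma\text{ from }F\text{ to }x}\ell(\gamma),\qquad
G^-(x)=\sup_{\gamma\text{ from }x\text{ to }F}\ell(\gamma),
$$

where the suprema run over $w$-curves and $\sup\emptyset=-\infty$. Let $\hat G^\pm$ be the smallest upper semicontinuous functions with $\hat G^\pm\ge G^\pm$.

**Theorem 1.** *Let $0<v\le 1$, $w=1/v$, and let $M$ be $w$-proper. An open set $\Omega$ is $v$-invertible if and only if, at every point of $M$,*

$$
\hat G^+<+\infty,\qquad \hat G^-<+\infty,\qquad \hat G^++\hat G^-\le0 .
\tag{5}
$$

No regularity of $\partial\Omega$ is assumed. The proof is in Appendices I and II.

Both $G^+$ and $G^-$ are non-negative on $F$. Hence (5) implies

$$
\ell(\gamma)=0\quad\text{for every $w$-curve with both ends in }F.
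\tag{6}
$$

For $\Omega=M$ condition (5) is automatic, so a globally hyperbolic spacetime can be inverted everywhere by one smooth gauge transformation. On the other hand, no non-empty $\Omega$ with compact closure is invertible. The orbit of $E_0$ through a point of such an $\Omega$ reaches $F$ in both directions, which contradicts (6).

### The null surface

Let $S$ be a non-empty compact subset of a globally hyperbolic spacetime. Its wavefront $N=\partial I^+(S)$ is an achronal hypersurface, ruled by null geodesics away from $S$. When $S$ is a point, $N$ is its future light cone.

**Theorem 2.** *The region $I^+(S)$ is invertible if and only if $N$ contains no non-trivial segment of a principal null curve.*

The proof is in Appendix III. The condition involves $f$ and $g$ but not the initial gauge. When it holds, the tetrad is inverted exactly inside the wavefront and is unchanged outside it.

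If no principal null curve has a geodesic segment, every $I^+(S)$ is invertible, because a causal curve in $N$ is a null geodesic. If one principal congruence is geodesic, no light cone has an invertible interior, because the principal ray from the vertex initially lies on the cone. The second case includes uniform fields and the Kerr-Newman exterior.

### Optimal amplitude and optimal boost

Now let $K$ be a non-empty compact set. We make no causality assumption on $M$ and impose nothing on $\Lambda$ outside $K$. Let $T_w(K)$ be the supremum of the durations of $w$-curves contained in $K$, and put

$$
w_*(K)=\inf\{w\ge0:\ T_w(K)=\infty\},\qquad \inf\emptyset=\infty .
$$

Thus $w_*$ is the threshold speed at which a curve tangent to plane one can remain in $K$ indefinitely.

**Theorem 3.**

*(a) A smooth $\Lambda$ that is a $v$-inversion throughout $K$ exists if and only if $T_{1/v}(K)<\infty$. Among such functions,*

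$$
\inf_\Lambda\Big(\max_K\Lambda-\min_K\Lambda\Big)=T_{1/v}(K).
\tag{7}
$$

*(b) A smooth inversion throughout $K$ exists if and only if $w_*(K)>1$. Among such inversions,*

$$
\inf_\Lambda\ \max_K\left|\frac{D}{1+C}\right|=\frac1{w_*(K)} .
\tag{8}
$$

The proof is in Appendix III. By (7), the function $n\Lambda$ of [4] cannot invert $K$ unless $n(\max_K\Lambda-\min_K\Lambda)\ge T_1(K)$.

The obstruction measured by (8) is global. Near any point, a flow box for $V$ provides a function $\tau$ with $d\tau(V)=0$ and $d\tau(U)>0$. For large $n$, the function $\Lambda=-n\tau$ is then a pure inversion near that point.

## III. Aharonov-Bohm setups for the full inversion

### A solenoid in a uniform field

We begin with the geometry of [4]. In the part $\rho>R$ of Minkowski spacetime, in cylindrical coordinates, take

$$
A=b\,dt+\Big(\frac{\Phi}{2\pi}+\frac{B\rho^2}{2}\Big)d\phi,\qquad B\ne0 .
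$$

Plane one is spanned by $\partial_t$ and $\partial_z$. For $b=0$ the vectors (1) vanish, so we take a constant $b>0$. Then $E_0=\partial_t/b$ and $E_1=\pm\partial_z/b$, and the region is $w$-proper for every $w$.

Let $\tau=t-x\sin\theta-z\cos\theta$. *The region $\tau>0$ behind this null plane is $v$-invertible if and only if $v>|\cos\theta|$.* To see this, note that

$$
d\tau(E_0+sE_1)=(1\mp s\cos\theta)/b .
$$

If $v>|\cos\theta|$, this is positive for $|s|\le 1/v$, and $\Lambda=-n\max(\tau,0)$ works for large $n$. Otherwise the plane $\tau=0$ contains a $(1/v)$-curve of positive duration, and (6) fails. A front moving across the magnetic field can therefore carry a pure inversion, while a front moving along it can carry no inversion.

In [4] the null surface is identified with the zero set of $(1+C)^2-D^2$ for a smooth $\Lambda$. That set need not be null. In the present geometry, $\Lambda=-bt^2/2$ gives $(1+C)^2-D^2=(1-t)^2$, whose zero set is spacelike. The choice $\Lambda=-btx$ gives $(1-x)^2$, whose zero set is timelike.

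### A flux that forbids pure inversion

Let a thin solenoid of flux $\Phi\neq0$ also carry a current along its axis. Outside it,

$$
A=b\,dt+\frac{\Phi}{2\pi}\,d\phi-I\ln\rho\;dz,\qquad b>0,\quad I\ne0 .
$$

Plane one is now spanned by $\partial_t$ and $\hat\phi=\rho^{-1}\partial_\phi$. Put $\beta=\Phi/(2\pi b\rho)$ and restrict to the region $|\beta|<1$, where $V_{(1)}$ is timelike. There

$$
E_0=\frac{\partial_t-\beta\hat\phi}{b(1-\beta^2)},\qquad E_1=\pm\frac{\hat\phi-\beta\partial_t}{b(1-\beta^2)} .
$$

Let $K=\{|t|\le t_1,\ |z|\le z_1,\ \rho_0\le\rho\le\rho_1\}$ lie in this region, and let $\beta_0=|\beta(\rho_0)|$.

If $w<1/\beta_0$, then $dt$ has a positive lower bound on $\Gamma_w$ over $K$, so $T_w(K)<\infty$. If $w=1/\beta_0$, the circle $t=z=0$, $\rho=\rho_0$ is a closed $w$-curve, so $T_w(K)=\infty$. Theorem 3 gives

$$
\inf_\Lambda\ \max_K\left|\frac D{1+C}\right|=\frac{|\Phi|}{2\pi b\rho_0}.
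\tag{9}
$$

The set $K$ can be inverted, but the enclosed flux forces a boost that no gauge function removes.

The principal null curves of this field are helices, which have no geodesic segments. By Theorem 2, every wavefront in a globally hyperbolic open subset of the region has an invertible interior.

### Charged black holes and the Coulomb field

In the Kerr-Newman exterior $r>r_+$, with charge $e>0$ and rotation parameter $a$, take

$$
A=\frac{er}{r^2+a^2\cos^2\theta}\,(dt-a\sin^2\theta\,d\phi).
$$

Here $E_1$ is parallel to $\partial_r$ and $E_0=[(r^2+a^2)\partial_t+a\partial_\phi]/(er)$. The function $\Lambda=-ct$ has $D=0$ and $1+C=1-c(r^2+a^2)/(er)$. Since $r_+\ge|a|$, it is a pure inversion of the whole exterior exactly when $c\ge er_+/(r_+^2+a^2)$. This threshold is the electrostatic potential of the horizon.

The Coulomb potential $A=e\,dt/r$, on Minkowski spacetime with $r=0$ removed, shows that properness cannot be dropped from Theorem 1. A radial $1$-curve can leave $(t,r)=(0,1)$, stay at $r=\epsilon$ for at least a unit of time, and return to $(3,1)$. Its duration is at least $e/\epsilon$. By (4), a global inversion would have $u(3,1)-u(0,1)\ge e/\epsilon$ for all small $\epsilon>0$, which is impossible. Yet (5) holds for $\Omega=M$.

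### A source that produces the inversion

Varying the current in a solenoid generally induces an electric field outside it, and so does not amount to a gauge transformation. Sources whose exterior potentials are pure gauge are known as non-radiating sources [13]. One of them can be designed to invert the tetrad.

**Theorem 4.** *Let $R>0$, and let $K$ be a compact subset of $\{r\ge R\}$ in Minkowski spacetime. Suppose the background potential satisfies the assumptions of Section I near $K$. There is a smooth conserved current, compactly supported in $\{r<R\}$, whose retarded Lorenz potential equals $d\Lambda$ on $\{r\ge R\}$, where $\Lambda$ is an inversion throughout $K$.*

*Proof.* Choose $h\in C_c^\infty(\mathbb R)$ with $\int h=0$ and with $h(\sigma)=e^{-\sigma/R}$ on an open interval containing the values of $t-r$ on $K$. Choose a smooth $\eta(r)$ that vanishes near $0$ and equals $1$ for $r\ge R/2$. Put

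$$
\Lambda=n\,\eta(r)\frac{h(t-r)}r,\qquad \psi=\int_{-\infty}^t\Box\Lambda\,dt',\qquad A'=d\Lambda+\psi\,dt .
$$

The function $\Box\Lambda$ has compact support in $\{r\le R/2\}$. So does $\psi$, because $\int\Lambda\,dt=0$ at every spatial point. Also $\partial^\mu A'_\mu=\Box\Lambda-\partial_t\psi=0$.

It follows that $J=-\Box A'$ is conserved and compactly supported in $\{r\le R/2\}$. Since $A'$ vanishes at early times, it is the retarded potential of $J$. On $K$,

$$
-d\Lambda=\frac{n\,e^{-(t-r)/R}}{Rr}\Big[dt-\Big(1-\frac Rr\Big)dr\Big].
$$

As $0\le1-R/r<1$, this form is positive on all future directed causal vectors. By compactness, (4) holds with $w=1$ for large $n$. ∎

## IV. Conclusions

The regions that a gauge transformation can invert are determined by phase integrals along curves in plane one. The inversion inside a null surface proposed in [4] exists for a wavefront precisely when the wavefront contains no principal null segment. On compact regions, the optimal amplitude and the optimal residual velocity are given by (7) and (8). When $w_*=\infty$ the residual velocity can be made arbitrarily small. We have not determined in general when the value zero is attained.

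These statements concern a gauge dependent frame. The metric, its time orientation and all gauge invariant observables are unchanged by $\Lambda$. In Theorem 4 a physical current inverts the tetrad of the retarded Lorenz gauge, but it leaves the field on $K$ as it was. None of our results implies a reversal of the physical flow of time.

## V. Appendix I

This appendix proves an insertion lemma on compact sets. Fix $w\ge0$ and an auxiliary complete Riemannian metric on $M$. We use two standard facts about differential inclusions [14].

**Compactness.** Consider Lipschitz curves in a fixed compact set, with bounded durations, whose velocities lie almost everywhere within $\delta_n$ of $\Gamma_w$, where $\delta_n\to\delta\geq 0$. Along a subsequence, the durations converge and the curves converge uniformly to a curve with velocity within $\delta$ of $\Gamma_w$. Here curves are extended as constants past their final times. This follows from the Arzelà-Ascoli theorem and the convexity of $\Gamma_w(x)$.

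**Shadowing.** Let $\gamma$ solve $\dot\gamma=E_0+s(t)E_1$ on $[0,T]$, and let $x_n\to\gamma(t_0)$. For large $n$, the solution $\gamma_n$ with the same $s(t)$ and with $\gamma_n(t_0)=x_n$ exists on $[0,T]$, and $\gamma_n\to\gamma$ uniformly. This is continuous dependence on initial data.

**Lemma 1.** *Let $K$ be compact with $T_w(K)<\infty$. Let $H\subset M$ be closed, and write $\ell_H(\gamma)=\int 1_H(\gamma(t))\,dt$. Let $p:K\to[-\infty,\infty)$ be upper semicontinuous and $q:K\to(-\infty,\infty]$ lower semicontinuous. Suppose that*

$$
p(x)+\ell_H(\gamma)<q(y)
\tag{10}
$$

*for every $w$-curve $\gamma$ in $K$ from $x$ to $y$, including those of zero duration. Then there is a smooth function $u$ on $M$ such that, for all $x\in K$ and $Y\in\Gamma_w(x)$,*

$$
p(x)<u(x)<q(x),\qquad du(Y)>1_H(x).
$$

*Proof.* The function $p$ is bounded above, $q$ is bounded below, and $\ell_H\le T_w(K)$. We can therefore truncate $p$ from below and $q$ from above without violating (10). Assume from now on that both are bounded.

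*Step 1: enlargement.* Let $K^\delta$ and $H^\delta$ be the closed $\delta$-neighbourhoods of $K$ and $H$. Call a Lipschitz curve *$\delta$-admissible* if it lies in $K^\delta$ and its velocity is almost everywhere within $\delta$ of $\Gamma_w$.

For $x\in K^\delta$, let $p^\delta(x)$ be the maximum of $p$, and $q^\delta(x)$ the minimum of $q$, over the points of $K$ within distance $\delta$ of $x$. Put

$$
\ell^\delta(\gamma)=\int\big(1_{H^\delta}(\gamma(t))+\delta\big)\,dt .
$$

For small $\delta$, all $\delta$-admissible curves have duration at most $T_w(K)+1$. Otherwise, by truncating such curves and letting $\delta\to0$, we would obtain a $w$-curve in $K$ of duration $T_w(K)+1$.

We claim that for small $\delta$ every $\delta$-admissible curve from $x$ to $y$ also satisfies

$$
p^\delta(x)+\ell^\delta(\gamma)+2\delta\le q^\delta(y).
\tag{11}
$$

Suppose that curves $\gamma_n$ from $x_n$ to $y_n$ violate (11), with $\delta_n\to0$. A subsequence converges to a $w$-curve $\gamma$ in $K$ from $x$ to $y$. Semicontinuity gives

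$$
\limsup p^{\delta_n}(x_n)\le p(x),\qquad \liminf q^{\delta_n}(y_n)\ge q(y).
$$

Since $H$ is closed, the reverse Fatou lemma gives $\limsup\ell^{\delta_n}(\gamma_n)\le\ell_H(\gamma)$. Hence $p(x)+\ell_H(\gamma)\ge q(y)$, which contradicts (10). Fix a $\delta>0$ for which the duration bound and (11) hold.

*Step 2: a non-smooth solution.* For $y\in K^\delta$ define

$$
u_0(y)=\delta+\sup\{p^\delta(x)+\ell^\delta(\gamma)\},
$$

where the supremum runs over all $x$ and all $\delta$-admissible curves $\gamma$ from $x$ to $y$. Curves of zero duration and (11) give

$$
p^\delta+\delta\le u_0\le q^\delta-\delta .
\tag{12}
$$

By concatenation, $u_0$ increases by at least $\ell^\delta(\gamma)$ along each $\delta$-admissible curve $\gamma$. The function $p^\delta$ and the functional $\ell^\delta$ are upper semicontinuous, so the compactness property makes $u_0$ upper semicontinuous. In particular $u_0$ is a bounded Borel function.

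*Step 3: smoothing.* Choose compactly supported vector fields $\zeta_1,\dots,\zeta_m$ that span the tangent spaces over $K^\delta$. For $\lambda\in\mathbb R^m$, let $\Psi_\lambda$ be the composition of their flows for times $\lambda_1,\dots,\lambda_m$. For $\lambda$ in a small ball about $0$ and all $y\in K^{\delta/2}$, the following hold:

* $\Psi_\lambda(y)$ is within $\delta/2$ of $y$;
* $d\Psi_\lambda$ maps $\Gamma_w(y)$ to within $\delta$ of $\Gamma_w(\Psi_\lambda(y))$;
* the map $\lambda\mapsto\Psi_\lambda(y)$ is a submersion.

Take a smooth probability density $\kappa$ with compact support in that ball, and set

$$
u(y)=\int u_0(\Psi_\lambda(y))\,\kappa(\lambda)\,d\lambda .
$$

By the third property, integration over the fibres expresses $u$ as the integral of $u_0$ against a smooth kernel. So $u$ is smooth near $K$. For $y\in K$, the first property and (12) give $p(y)+\delta\le u(y)\le q(y)-\delta$.

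Let $x\in K$ and $|s|\le w$, and let $\gamma$ be a short integral curve of $E_0+sE_1$ starting at $x$. Each $\Psi_\lambda\circ\gamma$ is $\delta$-admissible, and it lies in $H^\delta$ if $x\in H$. Thus

$$
u(\gamma(t))-u(x)\ge(1_H(x)+\delta)\,t
$$

for small $t\geq0$, which gives the derivative bound. Multiplying $u$ by a cutoff equal to $1$ near $K$ extends it to $M$. ∎

## VI. Appendix II

This appendix proves Theorem 1. Both directions use the following observation about the boundary.

**Lemma 2.** *Suppose that no $w$-curve with both ends in $F$ meets $\Omega$. Let a $w$-curve $\gamma$ meet $\partial\Omega$ at three parameter values. Then $\gamma$ has a subarc of positive duration, with both ends in $F$, that is a uniform limit of $w$-curves of the same duration contained in $\Omega$.*

*Proof.* Let the three values be $t_-<t_0<t_+$. Choose $x_n\in\Omega$ tending to $\gamma(t_0)$, and shadow $\gamma$ by curves $\gamma_n$ with $\gamma_n(t_0)=x_n$. By hypothesis, $\gamma_n$ cannot meet $F$ both before and after $t_0$. Along a subsequence, the same one of the intervals $[t_-,t_0]$ and $[t_0,t_+]$ is therefore mapped into $\Omega$. Restrict $\gamma$ to that interval. ∎

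### Necessity

Let $\Lambda$ be as in the definition of $v$-invertibility, and let $u=-\Lambda$. By (4) and continuity, $u$ increases by at least $T$ along any $w$-curve of duration $T$ whose interior lies in $\Omega$.

A $w$-curve with both ends in $F$ cannot meet $\Omega$. Otherwise it would contain such an arc with $T>0$ and with $u=0$ at both ends.

Next, a $w$-curve meets $\partial\Omega$ at no more than two parameter values. Otherwise $u$ would increase strictly along the subarc given by Lemma 2, by passage to the limit, although it vanishes at both ends.

Any $w$-curve $\gamma$ from $x$ to $y$ thus splits into at most three arcs, each with interior in $\Omega$ or in $M\setminus\overline\Omega$. Adding their contributions gives $u(y)-u(x)\ge\ell(\gamma)$. Hence $G^+\le u$ and $G^-\le-u$. Since $u$ is continuous, the same bounds hold for $\hat G^\pm$, and (5) follows.

### Sufficiency

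Assume (5), and put $p=\hat G^+$ and $q=-\hat G^-$. Then $p<+\infty$ is upper semicontinuous, $q>-\infty$ is lower semicontinuous, and $p\le q$. On $F$ we have $p\ge0\ge q$, so $p=q=0$ there.

*Step 1: monotonicity of $p$ and $q$.* By (6), the hypothesis of Lemma 2 holds. A subarc as in its conclusion would lie in $\overline\Omega$ and violate (6). So each $w$-curve meets $\partial\Omega$ at no more than two parameter values, and

$$
\ell(\gamma)=\int1_\Omega(\gamma(t))\,dt .
$$

Since $\Omega$ is open, Fatou's lemma shows that $\ell$ is lower semicontinuous under uniform convergence of $w$-curves.

Let $\gamma$ run from $x$ to $y$. Choose $x_n\to x$ with $G^+(x_n)\to p(x)$, and shadow $\gamma$ by curves $\gamma_n$ from $x_n$ to points $y_n\to y$. Concatenation gives $G^+(y_n)\ge G^+(x_n)+\ell(\gamma_n)$. We pass to the limit, and then apply the same argument to $G^-$, shadowing from the final point. The result is

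$$
p(x)+\ell(\gamma)\le p(y),\qquad q(x)+\ell(\gamma)\le q(y).
\tag{13}
$$

*Step 2: exhaustion.* Exhaust $M$ by compact sets $L_n\subset\operatorname{int}L_{n+1}$. Let $K_n$ be the union of all $w$-curves with both ends in $L_n$. By properness and the compactness property, $K_n$ is compact and $T_w(K_n)<\infty$. A $w$-curve with both ends in $K_n$ extends to one with both ends in $L_n$, so it lies in $K_n$.

Put $\epsilon_n=2^{-n}$. We construct smooth functions $u_n$ such that, over $K_n$,

$$
p-\epsilon_n<u_n<q+\epsilon_n,\qquad du_n>1_{\overline\Omega}\ \text{ on }\Gamma_w,\qquad |u_{n+1}-u_n|<\epsilon_n .
\tag{14}
$$

By (13) and $p\le q$, Lemma 1 applies on $K_1$ with $H=\overline\Omega$ and bounds $p-\epsilon_1$ and $q+\epsilon_1$. This gives $u_1$.

Given $u_n$, define on $K_n$

$$
p'=\max(p-\epsilon_{n+1},\,u_n-\epsilon_n),\qquad q'=\min(q+\epsilon_{n+1},\,u_n+\epsilon_n).
$$

On $K_{n+1}\setminus K_n$ put $p'=p-\epsilon_{n+1}$ and $q'=q+\epsilon_{n+1}$. These functions have the required semicontinuity because $K_n$ is closed. For a $w$-curve $\gamma$ in $K_{n+1}$ from $x$ to $y$ we have

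$$
\begin{aligned}
p(x)+\ell(\gamma)&\le p(y)\le q(y) &&\text{always},\\
p(x)+\ell(\gamma)&\le p(y)<u_n(y)+\epsilon_n &&\text{if }y\in K_n,\\
u_n(x)-\epsilon_n+\ell(\gamma)&<q(x)+\ell(\gamma)\le q(y) &&\text{if }x\in K_n,\\
u_n(x)+\ell(\gamma)&\le u_n(y) &&\text{if }x,y\in K_n .
\end{aligned}
$$

The last line holds because $\gamma$ then lies in $K_n$. Together these inequalities give $p'(x)+\ell(\gamma)<q'(y)$, so Lemma 1 supplies $u_{n+1}$.

By (14), the $u_n$ converge locally uniformly to a continuous function $u_\infty$ with $p\le u_\infty\le q$. In particular $u_\infty=0$ on $F$.

*Step 3: smoothness in $\Omega$.* Let $(\varphi_j)_{j\ge1}$ be a locally finite smooth partition of unity on $\Omega$, with compact supports in $\Omega$. Choose $n_j$ so large that $\operatorname{supp}\varphi_j\subset K_{n_j}$ and, over $\operatorname{supp}\varphi_j$,

$$
|u_{n_j}-u_\infty|\,\big(1+|d\varphi_j(Y)|\big)\le2^{-j-2}\qquad\text{for all }Y\in\Gamma_w .
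$$

Set

$$
u=2u_\infty+2\sum_j\varphi_j\,(u_{n_j}-u_\infty).
$$

The series converges uniformly on $M$, so $u$ is continuous and vanishes on $F$. On $\Omega$ we have $u=2\sum_j\varphi_ju_{n_j}$, which is smooth. Using $\sum_jd\varphi_j=0$, we obtain for $Y\in\Gamma_w$ over $\Omega$

$$
du(Y)=2\sum_j\varphi_j\,du_{n_j}(Y)+2\sum_j(u_{n_j}-u_\infty)\,d\varphi_j(Y)\ \ge\ 2-\tfrac12>1 .
$$

By (4), $\Lambda=-u$ is the required gauge function. ∎

## VII. Appendix III

### Proof of Theorem 2

Let $\Omega=I^+(S)$ and $w=1$. We use the following standard properties of a globally hyperbolic spacetime [15]:

* $\overline\Omega=J^+(S)$;
* a future directed causal curve that starts in $\Omega$, or in $\overline\Omega$, stays in that set;
* $J^+(S)\cap J^-(K)$ is compact for compact $K$;
* an achronal causal curve is a null geodesic up to parametrization.

A principal null segment in $N$ can be parametrized as a $1$-curve. It has both ends in $F$ and $\ell>0$. This violates (6), so $\Omega$ is not invertible.

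Conversely, suppose that $N$ contains no such segment. A $1$-curve of positive duration in $N$ would be a null geodesic tangent to plane one, and hence a principal null segment. So there is none.

Let $\gamma$ be any $1$-curve ending in $F$. It lies entirely in $F$, and its part in $\overline\Omega$ is either empty or a final subarc contained in $N$. Thus $\ell(\gamma)=0$. It follows that $G^-=0$ on $F$ and $G^-=-\infty$ on $\Omega$. This function is upper semicontinuous, so $\hat G^-=G^-$.

It remains to show that $\hat G^+<\infty$ everywhere and $\hat G^+\le0$ on $F$. Let $\gamma_n$ be $1$-curves from $F$ to points $x_n\to x$, with $\ell(\gamma_n)>0$. Let $K$ be a compact neighbourhood of $x$.

The part of $\gamma_n$ in $\overline\Omega$ is a final subarc of duration $\ell(\gamma_n)$. For large $n$ it lies in the compact set $J^+(S)\cap J^-(K)$. These durations are therefore bounded, and $\hat G^+(x)<\infty$.

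Every subsequential limit of the subarcs is a $1$-curve in $\overline\Omega$ ending at $x$. If $x\in F$, such a curve has zero duration, as shown above. Hence $\ell(\gamma_n)\to0$ and $\hat G^+(x)\le0$. Condition (5) holds, and Theorem 1 applies. ∎

### Proof of Theorem 3

Fix $w\ge0$. If a smooth $u$ satisfies (4) on $K$, integration along $w$-curves gives

$$
T_w(K)\le\max_Ku-\min_Ku .
$$

Conversely, suppose $T_w(K)<\infty$ and let $\epsilon>0$. Apply Lemma 1 with $H=M$, $p=0$ and $q=T_w(K)+\epsilon$. It gives a smooth $u$ that satisfies (4) on $K$, with $\max_Ku-\min_Ku<T_w(K)+\epsilon$. Taking $w=1/v$ proves (a).

The strict inequality (4) on the compact set $K$ persists when $w$ is increased slightly. Since $T_w(K)$ is non-decreasing in $w$, the set of $w\geq 0$ with $T_w(K)<\infty$ is exactly $[0,w_*)$. By (a), a smooth $v$-inversion throughout $K$ therefore exists if and only if $1/v<w_*$. The case $v=1$ is the existence statement in (b), and the infimum over $v$ gives (8). ∎

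## VIII. Data availability statement

All results are analytic. No data were generated or used.
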